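# Tree Inclusion in Linear Space by Composing Monotone Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tree inclusion problem asks which subtrees of an ordered, labeled tree $T$ can be turned into a pattern tree $P$ by deleting nodes. Write $n_S$ and $l_S$ for the numbers of nodes and leaves of a tree $S$. Bille and Gørtz stated three time bounds for this problem in $O(n_T)$ space. We give a short, self-contained proof of their bound $O(l_Pn_T)$ and of their worst-case bound, which we sharpen to $O(n_Pn_T/\log n_T+n_T)$. We do not prove their remaining bound, $O(l_Pl_T\log\log n_T+n_T)$, and we show by an example that their algorithms do not attain it. In its place we prove a bound that improves on what their argument does establish and is at most $O(n_Pl_T+n_T)$.

## 1 Introduction

Trees in this paper are rooted, their nodes carry labels, and siblings are ordered. To *delete* a node is to replace it by the sequence of its children. We write $P\sqsubseteq T$, and say that $T$ *includes* $P$, if some deletions turn $T$ into $P$. The *tree inclusion problem* is to report every node $w$ of $T$ whose subtree $T(w)$ includes $P$. We assume $n_P\le n_T$ and $n_T\ge2$.

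The problem goes back to Knuth [12, exercise 2.3.2-22] and models queries on structured documents. Kilpeläinen and Mannila [11] solved it in $O(n_Pn_T)$ time and space, and W. Chen [5] lowered the time to $O(l_Pn_T)$. The main theorem of Bille and Gørtz [3] asserts $O(n_T)$ space together with time

$$O\Big(\min\Big\{\,l_Pn_T,\quad l_Pl_T\log\log n_T+n_T,\quad \frac{n_Pn_T}{\log n_T}+n_T\log n_T\Big\}\Big).\tag{1}$$

Call a pair of nodes $(v,w)$ *critical* if $P(v)$ is included in $T(w)$ but in no proper subtree of $T(w)$. Let $K$ be the number of critical pairs. We prove the following.

**Theorem 1.** *Tree inclusion can be solved deterministically in $O(n_T)$ space and time*

$$O\Big(n_T+\min\Big\{\,l_Pl_T+K,\quad \frac{n_Pn_T}{\log n_T}\Big\}\Big).$$

*In particular, the time is*

$$O\Big(\min\Big\{\,l_Pn_T,\quad n_Pl_T+n_T,\quad \frac{n_Pn_T}{\log n_T}+n_T\Big\}\Big).$$

This contains the space bound and the first and third time bounds of (1). **It does not contain the middle bound of (1) for all inputs.** The proof of that bound in [3] rests on a false inequality, as Section 6 shows. Without that inequality, the argument of [3] gives $O(n_T+(l_Pl_T+K)\log\log n_T)$, and the conference version [2] states the time $O(n_Pl_T\log\log n_T+n_T)$. Theorem 1 removes the $\log\log n_T$ factor from both.

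Theorem 1 does give the middle bound as printed when $n_P=O(l_P\log\log n_T)$ or $n_T=O(l_T\log\log n_T)$. This holds, for example, if one of the trees has no node with exactly one child.

### 1.1 Techniques

The algorithms of [3] recurse over $P$ and manipulate sets of nodes of $T$. They need minimum ordered pairs, nearest common ancestors, a data structure for labeled ancestors, and a clustering of $T$ on which each set operation has its own case analysis.

We recurse over $T$ and summarize each forest by one nondecreasing function on the nodes of $P$, taken in breadth-first order. Placing two forests side by side composes their functions. Adding a root increases some values by one. When the functions are written in unary, both operations become left-to-right scans by finite automata, which a lookup table speeds up by a logarithmic factor. None of the tools listed above is needed.

As in [3], the model is a unit-cost RAM with words of $\Theta(\log n_T)$ bits, and space is counted in words. A label occupies one word, so radix sort lets us rename the labels to integers in $\{1,\dots,2n_T\}$ in $O(n_T)$ time. If labels can only be compared, sorting costs the additive $O(n_T\log n_T)$ in the third bound of (1). The first bound needs no sorting.

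### 1.2 Related Work

Our recurrence is a form of the greedy dynamic program of [11]. To our knowledge, processing $T$ bottom-up while recording the included sequences of sibling subtrees of $P$ is due to Kilpeläinen [10] and W. Chen [5].

Closest in design is another paper of Bille and Gørtz [4], which obtains bounds of the same shape for matching root-to-leaf paths. It already uses buckets indexed by label, states of $O(n_P)$ bits, and a heavy-path traversal of $T$. States are never merged in that problem, whereas merging is the main issue here.

Evaluating the larger operand first is in the manner of Sethi and Ullman [13]. Unary difference coding is standard. Lemma 4 is the Four Russians technique [1], as applied to machine simulation by Hopcroft, Paul and Valiant [9]. Our contribution is the representation that turns tree inclusion into such scans.

Y. Chen and Y. Chen describe top-down algorithms, including one with $O(l_Pn_T)$ time and linear space [7], and state further bounds in terms of the depth of $P$ [6, 8]. We have not verified these results and do not use them.

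### 1.3 Outline

Section 2 fixes notation, and Section 3 reduces the problem to three operations. Sections 4 and 5 implement these in two ways, which proves Theorem 1. Section 6, which is not part of the proof, examines the middle bound of (1).

## 2 Notation and Definitions

**Forests.** A *forest* is a possibly empty sequence of trees. We write $GH$ for the concatenation of forests $G$ and $H$, and $\alpha(G)$ for the tree obtained by placing a root labeled $\alpha$ above $G$. Deletion and the transitive relation $\sqsubseteq$ extend to forests. For all forests $F,G,H$:

- **(A)** $F\sqsubseteq GH$ iff $F=F_1F_2$ with $F_1\sqsubseteq G$ and $F_2\sqsubseteq H$.
- **(B)** $F\sqsubseteq\alpha(G)$ iff $F\sqsubseteq G$, or $F=\alpha(F')$ with $F'\sqsubseteq G$.

Fact (A) holds because deletions act on $G$ and $H$ separately. The two cases of (B) are that the root is deleted and that it is kept.

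**Stops and Groups.** Give every node of $P$, including the leaves, a new unlabeled last child called a *stop*. Also give the root a stop as its right sibling. The original nodes are *real*, and $P(v)$ always denotes the original subtree, without stops.

Number all $m=2n_P+1$ nodes from $1$ to $m$, level by level and from left to right. A *group* is a maximal set of siblings. Each group is an interval of numbers ending in a stop. The first group is $\{1,2\}$. The other groups are the child sets $[\mathrm{first}(v),\mathrm{last}(v)]$ of the real nodes $v$, and they appear in increasing order of $v$.

For $i\le j$ in one group, let $P[i,j)$ be the forest $P(i)P(i+1)\cdots P(j-1)$, which is empty when $i=j$.

**Critical Pairs.** The parameter $K$ is bounded as follows.

**Lemma 1.** $K\le\min\{n_Pl_T,\ l_Pn_T\}$.

*Proof.* For fixed $v$, no node $w$ with $(v,w)$ critical is a proper ancestor of another such node, so there are at most $l_T$ of them. Now fix $w$. If $P(v)\sqsubseteq T(w)$, then each proper subtree of $P(v)$ is included in a proper subtree of $T(w)$. Hence no node $v$ with $(v,w)$ critical is a proper ancestor of another such node, and there are at most $l_P$ of them. ∎

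## 3 Computing States

The *state* of a forest $G$ is the function on $\{1,\dots,m\}$ given by

$$f_G(i)=\max\{\,j\ge i:\ j\text{ is in the group of }i\text{ and }P[i,j)\sqsubseteq G\,\}.$$

It maps each group into itself and fixes the stops. It is also nondecreasing. Indeed, for $i<i'$ in one group, either $f_G(i)\le i'\le f_G(i')$, or $P[i',f_G(i))$ is a suffix of $P[i,f_G(i))$ and so is included in $G$.

In a state $f=f_G$, a real node $v$ is

- *matched* if $f(v)>v$, that is, if $P(v)\sqsubseteq G$;
- *ready* if it is unmatched and $f(\mathrm{first}(v))=\mathrm{last}(v)$, that is, if $G$ includes the forest below $v$ but not $P(v)$.

We define three operations.

- $\mathrm{Empty}$ returns the identity function, which is the state of the empty forest.
- $\mathrm{Concat}(f,g)$ returns $g\circ f$.
- $\mathrm{Wrap}(f,\alpha)$ increases $f(v)$ from $v$ to $v+1$, simultaneously for all ready nodes $v$ labeled $\alpha$. We say that these nodes are *promoted*.

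**Lemma 2.** $f_{GH}=\mathrm{Concat}(f_G,f_H)$ *and* $f_{\alpha(G)}=\mathrm{Wrap}(f_G,\alpha)$.

*Proof.* By (A), $f_{GH}(i)=\max\{f_H(k): i\le k\le f_G(i)\}$. This equals $f_H(f_G(i))$ because $f_H$ is nondecreasing.

By (B), $P[i,j)$ is included in $\alpha(G)$ but not in $G$ exactly when it is a single tree $\alpha(F')$ with $F'\sqsubseteq G$ and $\alpha(F')\not\sqsubseteq G$. This says that $j=i+1$ and that $i$ is ready and labeled $\alpha$. ∎

For example, let $P=a(bc)$. Its real nodes have numbers $1,3,4$, and the child group of the root is $[3,5]$. The state $f_b$ moves only $3\mapsto4$, and $f_c$ moves only $4\mapsto5$. Thus $f_{bc}(3)=5$ and the root is ready, whereas $f_{cb}(3)=4$.

By Lemma 2 and induction, the following procedure returns $f_{T(w)}$.

> **Procedure** $\mathrm{State}(w)$
>
> 1. If $w$ is a leaf, set $f:=\mathrm{Empty}$.
> 2. Otherwise let $w_1,\dots,w_k$ be its children, and let $w_h$ be one with the largest subtree.
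>    - Set $f:=\mathrm{State}(w_h)$.
>    - For $i=h+1,\dots,k$, set $f:=\mathrm{Concat}(f,\mathrm{State}(w_i))$.
>    - For $i=h-1,\dots,1$, set $f:=\mathrm{Concat}(\mathrm{State}(w_i),f)$.
> 3. Set $f:=\mathrm{Wrap}(f,\mathrm{label}(w))$. Report $w$ if node $1$ is matched. Return $f$.

A state *waits* while it is kept across a recursive call.

**Lemma 3.** *Calling* State *on the root of $T$ solves the tree inclusion problem. It performs $l_T$* Empty, *$l_T-1$* Concat *and $n_T$* Wrap *operations, with $K$ promotions in total. If each waiting state is stored in $O(n_P)$ bits, the recursion stack occupies $O(n_T)$ words.*

*Proof.* Node $1$ is matched in $f_{T(w)}$ iff $P\sqsubseteq T(w)$. There is one Empty per leaf and one Wrap per node. A node with $k\ge1$ children causes $k-1$ Concats, and these numbers sum to $l_T-1$.

A node $v$ is promoted at $w$ iff $P(v)$ is included in $T(w)$ but not in the forest below $w$. By (A), this means that $(v,w)$ is critical.

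A state waits only during a call on some $w_i$ with $i\ne h$, and then $T(w_i)$ has at most half the size of $T(w)$. So at most $\log_2 n_T$ states wait at once, each using $O(1+n_P/\log n_T)$ words. The rest of the stack uses $O(1)$ words per call. ∎

## 4 An Algorithm for Trees with Few Leaves

**Theorem 2.** *Tree inclusion can be solved in $O(n_T+l_Pl_T+K)$ time and $O(n_T)$ space.*

*Proof.* We represent each state by $O(l_P)$ numbers and apply Lemma 3.

*Representation.* Partition the real nodes into $l_P$ paths by joining each internal node of $P$ to its first child, and store each path as an array. Real descendants of a matched node are matched, so the matched nodes of a path form a bottom segment of it.

Call a group *wide* if it contains at least two real nodes. The numbers of children of the internal nodes of $P$, each reduced by one, sum to $l_P-1$. Hence the wide groups have fewer than $3l_P$ members in total.

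A state $f$ is stored as one counter per path, giving its number of matched nodes, together with the values $f(i)$ on the wide groups. Outside the wide groups, $f(i)=i+1$ if $i$ is a matched real node and $f(i)=i$ otherwise. Thus any value of $f$ is available in constant time.

*Empty and Concat.* Empty takes $O(l_P)$ time. For Concat, (A) shows that a node is matched in the result iff it is matched in one of the arguments. So we take the larger counter on each path and evaluate $g(f(i))$ on the wide groups, again in $O(l_P)$ time.

*Wrap.* All real children of a ready node are matched, so a ready node is the lowest unmatched node of its path. We can therefore list the ready nodes in $O(l_P)$ time. Promoting $v$ increments one counter and, if it is stored, the value $f(v)$. This already gives total time $O(l_Pn_T)$, using only equality tests on labels.

To avoid listing the ready nodes each time, divide the Wraps into *runs*, that is, maximal sequences with no other operation in between. There are fewer than $2l_T$ runs, and within a run each Wrap acts on the result of the previous one. During a run we keep the ready nodes in a global array of buckets indexed by label. Filling the buckets at the start of the run and emptying them at its end takes $O(l_P)$ time, by listing the ready nodes.

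To perform $\mathrm{Wrap}(f,\alpha)$, first detach the contents of bucket $\alpha$. Promote each detached node $v$. If $v$ is the only real child of a node $u$, insert $u$ into the bucket of its label.

This keeps the buckets correct. A ready node that is not promoted stays ready. Any other node $u$ can become ready only if a promotion changes $f(\mathrm{first}(u))$ to $\mathrm{last}(u)$. Then $\mathrm{last}(u)=\mathrm{first}(u)+1$, so the promoted node is the only real child of $u$. Conversely, if that only child is promoted, it was unmatched. So $u$ was neither matched nor ready, and it is ready now.

Each Wrap thus costs $O(1)$ plus $O(1)$ per promotion. The total time is $O(n_T+l_Pl_T+K)$.

*Space.* We pack a state while it waits. The counter of a path with $k$ nodes gets $\lceil\log_2(k+1)\rceil\le k$ bits. For each wide group $[a,b]$ we write in unary the numbers

$$f(a)-a,\quad f(a+1)-f(a),\quad\dots,\quad f(b)-f(b-1).$$

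They are nonnegative and sum to $b-a$, so all wide groups together need $O(l_P)$ bits. The packed state has $O(n_P)$ bits, as Lemma 3 requires. Packing and unpacking take $O(l_P)$ time and happen once per Concat. ∎

## 5 An Algorithm for the Worst Case

### 5.1 Scanners

A *scanner* is a fixed deterministic finite automaton with a constant number of input bit strings and one output bit string. In one step it inspects the bit or end marker under each input head. It may then advance each head by one position and append one bit to the output. All strings are packed into words.

**Lemma 4.** *After $O(n_T)$ preprocessing time and space, any run of $t$ steps of a given scanner can be simulated in $O(1+t/\log n_T)$ time.*

*Proof.* Let $b=\lceil\varepsilon\log_2 n_T\rceil$. The next $b$ steps depend only on the control state and the next $b$ symbols of each input. For each such combination, tabulate the control state, the head movements and the output after $b$ steps, or at halting if that comes first. For a small enough constant $\varepsilon>0$, the table has $O(\sqrt{n_T})$ entries, each computed in $O(b)$ time. One lookup and $O(1)$ shifts and masks now simulate $b$ steps. ∎

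### 5.2 Implementation of the Operations

**Theorem 3.** *Tree inclusion can be solved in $O(n_T+n_Pn_T/\log n_T)$ time and $O(n_T)$ space.*

*Proof.* By Lemma 3, it suffices to store a state in $O(m)$ bits and perform each operation in $O(1+m/\log n_T)$ time. Bitwise operations on $O(m)$ bits meet this bound. By Lemma 4, so do scans of $O(m)$ steps.

*Representation.* Put $f(0)=0$ and $d_i=f(i)-f(i-1)\ge0$. We store

$$C_f=0^{d_1}1\,0^{d_2}1\cdots0^{d_m}1,$$

and call $0^{d_i}$ the $i$th *block*. The first $i$ blocks contain $f(i)$ zeros. Since $f(m)=m$, the string has $2m$ bits. We also store the $m$-bit string $U_f$ marking the fixed points of $f$.

*Preprocessing.* Let $S$ be the $m$-bit string marking the stops, and let $E_\alpha$ be the one marking the nodes labeled $\alpha$. For each label $\alpha$ we keep only a list of the nonzero words of $E_\alpha$, with their positions. One pass over the nodes builds all the lists, which have at most $n_P$ entries in total. Any $E_\alpha$ can then be written out in $O(1+m/\log n_T)$ time.

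*Empty.* Copy the precomputed strings $(01)^m$ and $1^m$.

*Concat.* Scan $C_f$. On reading a $1$, output $1$. On reading a $0$, copy the next block of $C_g$ to the output and skip the $1$ that follows it. When the $i$th $1$ is output, exactly $f(i)$ blocks of $C_g$ have been copied, and they contain $g(f(i))$ zeros. So the output is $C_{g\circ f}$. Since $g(f(i))\ge f(i)\ge i$, we also have $U_{g\circ f}=U_f\wedge U_g$.

*Wrap.* There are four steps.

1. Scan $C_f$ and $S$ together, reading one block per bit of $S$. For each group $[a,b]$, output one bit telling whether blocks $a+1,\dots,b$ are all empty. This bit is $1$ iff $f(a)=f(b)=b$.
2. Scan the result together with $S$. Discard its first bit. Then output $0$ at each stop and the next unread bit at each real node. Child groups appear in the order of their parents, so the output $D$ marks the real nodes $v$ with $f(\mathrm{first}(v))=\mathrm{last}(v)$.
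3. Compute $R=D\wedge U_f\wedge E_\alpha$, which marks the nodes to be promoted. The new string of fixed points is $U_f\wedge\neg R$.
4. The new differences are $d_i+R_i-R_{i-1}$, where $R_0=0$. Scan $C_f$ and $R$ together and copy $C_f$, dropping a zero from block $i$ if $R_{i-1}=1$ and adding a zero if $R_i=1$. There is always a zero to drop, because $R_{i-1}=1$ implies $f(i-1)=i-1<f(i)$.

Each of these scans remembers $O(1)$ bits and takes $O(m)$ steps. ∎

*Proof of Theorem 1.* Run the algorithms of Theorems 2 and 3 in alternating steps, and return the answer of the one that finishes first. This gives the first bound. The second follows from Lemma 1 and $l_Pl_T\le\min\{l_Pn_T,n_Pl_T\}$. ∎

## 6 The Middle Bound

For each node $v$ of $P$, the algorithms of [3] compute the set $\mathrm{Emb}(v)$ of all $w$ such that $(v,w)$ is critical. Thus $\sum_v|\mathrm{Emb}(v)|=K$. The proof of the middle bound (Theorem 3, Section 4.6 of the arXiv version) asserts that these sizes sum to $O(l_T)$ along every root-to-leaf path of $P$. The space lemma cited there bounds only the sets stored at one moment, and the assertion is false.

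**Proposition 1.** *For every $k\ge2$ there is an instance with $l_P=l_T=k$, $n_P=n_T=k^2+1$ and $K=k^3+1$.*

*Proof.* Let $P=T$ consist of a root labeled $b$ with $k$ paths attached, each having $k$ nodes labeled $a$. A node of $P$ that is $t$th from the bottom of its path is critical with the $t$th node from the bottom of each of the $k$ paths of $T$. The two roots form the only other critical pair. ∎

On this instance the middle bound of (1) is $O(k^2\log\log k)$. The first two algorithms of [3] write out every set $\mathrm{Emb}(v)$ as a list, so they take $\Omega(k^3)$ time. The third scans $\Omega(n_T/\log n_T)$ array entries per node of $P$ and is slower still.

The example refutes the analysis, but it does not exclude some other algorithm. There is, however, an obstacle for any method that, like ours and those of [3], determines the occurrences of every subtree of $P$.

**Proposition 2.** *Suppose that in $O(l_Pl_T\log\log n_T+n_T)$ total time one can decide $P(v)\sqsubseteq T(w)$ for all children $v$ of the root of $P$ and all children $w$ of the root of $T$. Then Boolean $k\times k$ matrices can be multiplied in $O(k^2\log\log k)$ time.*

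*Proof.* Given matrices $A$ and $B$, attach $k$ paths to each root. Path $i$ of $P$ spells $0$ followed by the indices $t$ with $A_{it}=1$, in increasing order. Path $j$ of $T$ spells $0$ followed by the indices $t$ with $B_{tj}=0$, in increasing order. The first path is included in the second iff $(AB)_{ij}=0$. One further path of $k(k+1)$ nodes in $T$ ensures $n_P\le n_T$. Both trees have $O(k)$ leaves and $O(k^2)$ nodes. ∎

## 7 Conclusion

One recurrence on monotone functions, with two representations, solves tree inclusion in linear space. The running times match or improve every bound that the arguments of [3] establish. We leave open whether $O(l_Pl_T\log\log n_T+n_T)$ time is achievable when both trees contain long unbranched paths.

## References

1. V. L. Arlazarov, E. A. Dinic, M. A. Kronrod, and I. A. Faradzev. On economical construction of the transitive closure of a directed graph. *Soviet Math. Dokl.* 11, 1970.
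2. P. Bille and I. L. Gørtz. The tree inclusion problem: In optimal space and faster. *Proc. ICALP*, LNCS 3580, 66–77, 2005.
3. P. Bille and I. L. Gørtz. The tree inclusion problem: In linear space and faster. *ACM Trans. Algorithms* 7(3), 2011. arXiv:cs/0608124.
4. P. Bille and I. L. Gørtz. Matching subsequences in trees. *J. Discrete Algorithms* 7(3), 2009. arXiv:cs/0512061.
5. W. Chen. More efficient algorithm for ordered tree inclusion. *J. Algorithms* 26(2):370–385, 1998.
6. Y. Chen and Y. Chen. A new tree inclusion algorithm. *Inform. Process. Lett.* 98:253–262, 2006.
7. Y. Chen and Y. Chen. On the top-down evaluation of tree inclusion problem. *Int. J. Information Technology, Communications and Convergence*.
8. Y. Chen and Y. Chen. Tree inclusion checking revisited. *Proc. DATA*, 301–308, 2015.
9. J. Hopcroft, W. Paul, and L. Valiant. On time versus space and related problems. *Proc. FOCS*, 1975.
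10. P. Kilpeläinen. *Tree Matching Problems with Applications to Structured Text Databases*. PhD thesis, University of Helsinki, 1992.
11. P. Kilpeläinen and H. Mannila. Ordered and unordered tree inclusion. *SIAM J. Comput.* 24(2):340–356, 1995.
12. D. E. Knuth. *The Art of Computer Programming*, Volume 1. Addison-Wesley, 1969.
13. R. Sethi and J. D. Ullman. The generation of optimal code for arithmetic expressions. *J. ACM* 17(4):715–728, 1970.
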